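\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introfamily}{Corollary~\ref{cor:family}}
\newtheorem*{introshake}{Corollary~\ref{cor:shake}}
\newtheorem*{introgeneral}{Theorem~\ref{thm:general}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Arf}{Arf}

\title{Concordance classes of knots with a common trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

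\begin{document}

\begin{abstract}
Kegel and Motegi asked which pairs of smooth concordance classes contain knots with diffeomorphic $n$-traces. For $n=\pm1$ we answer this modulo knots of Alexander polynomial one, and hence completely for topological concordance: the Arf invariant is the only obstruction. In fact any finite set of topological concordance classes with the same Arf invariant is realized by a single smooth trace. It follows that every knot of Arf invariant zero is topologically concordant to a smoothly $\pm1$-shake slice knot. For the other non-zero framings we give a sufficient condition in terms of classical invariants. When $|n|\leq 4$ it is also necessary among knots whose $|n|$-fold branched covers are homology spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \textit{$n$-trace} of a knot $K$ in $S^3$ is the smooth $4$-manifold $X_n(K)$ obtained by attaching an $n$-framed $2$-handle to $B^4$ along $K$. Its boundary is the $n$-surgery on $K$. Two knots are \textit{smoothly} (respectively, \textit{topologically}) \textit{concordant} if they cobound a smooth (respectively, locally flat) annulus in $S^3\times[0,1]$. Both notions record $4$-dimensional information about a knot, and our aim is to determine how much the first knows about the second. Throughout, $\cong$ denotes orientation-preserving diffeomorphism.

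This problem goes back to the 1970's. Akbulut \cite{Akb} and Lickorish \cite{Lic} found knots that are not slice although the second homology of one of their traces is generated by a smoothly embedded sphere. Such knots are called \textit{$n$-shake slice}; see \cite{CR} for many more examples. Akbulut and Kirby conjectured that the $0$-surgery determines the concordance class \cite[Problem 1.19]{Kirby}. Yasui disproved this for smooth concordance \cite{Yas}, and Miller and Piccirillo showed that the $0$-trace does not suffice either \cite{MP}. Recently Kegel and Motegi, extending examples of Hirano, proved that for $n\neq0$ every smooth concordance class contains a knot that shares its $n$-trace with a knot in \textit{some} other topological concordance class \cite[Theorem 1.2]{KM}. They then asked, for fixed $n\neq 0$, exactly which pairs of smooth concordance classes have representatives with diffeomorphic $n$-traces \cite[Question 1.7]{KM}.

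In these constructions the second concordance class is whatever the construction happens to produce. We show that both classes can be prescribed, up to a knot of Alexander polynomial one.

\begin{intromain}
Let $n=\pm1$. For knots $K$ and $J$ the following are equivalent.
\begin{enumerate}
\item $\Arf(K)=\Arf(J)$.
\item There are a knot $K'$ smoothly concordant to $K$ and a knot $D'$ of Alexander polynomial one such that $X_n(K')\cong X_n(J\# D')$.
\item $K$ and $J$ are topologically concordant to knots with diffeomorphic $n$-traces.
\item $K$ and $J$ are topologically concordant to knots with diffeomorphic $n$-surgeries.
\end{enumerate}
\end{intromain}

Thus every invariant of topological concordance that is determined by the smooth $1$-trace is a function of the Arf invariant. One trace can serve many classes at once.

\begin{introfamily}
Let $n=\pm1$ and let $K_1,\dots,K_m$ be knots with the same Arf invariant. Then there are knots $K_i'$ topologically concordant to $K_i$ such that $X_n(K_1')\cong\dots\cong X_n(K_m')$.
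\end{introfamily}

A generator of $H_2(X_{\pm1}(J))$ is represented by a \textit{locally flat} sphere precisely when $\Arf(J)=0$ (see \cite{FMNOPR}). We find that the sphere can be made smooth without leaving the topological concordance class.

\begin{introshake}
Let $n=\pm1$. If $\Arf(J)=0$, then $J\#D'$ is smoothly $n$-shake slice for some knot $D'$ of Alexander polynomial one.
\end{introshake}

For larger $|n|$ the trace also determines the Levine--Tristram signatures $\sigma_\xi$ at the $n$-th roots of unity. Our method still applies when the cyclic covers of degree $|n|$ carry no further homology. We normalize the Alexander polynomial $\Delta_K$ to be symmetric with $\Delta_K(1)=1$, and a bar denotes the involution $t\mapsto t^{-1}$.

\begin{introgeneral}
Let $n\neq0$ and suppose that
\begin{enumerate}
\item[(a)] $\Arf(K)=\Arf(J)$;
\item[(b)] $\sigma_\xi(K)=\sigma_\xi(J)$ whenever $\xi^n=1$;
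\item[(c)] $\Delta_K\Delta_J=u\bar u$ in $\Z[t^{\pm1}]/(t^n-1)$ for some unit $u$ of that ring.
\end{enumerate}
Then there are a knot $K'$ smoothly concordant to $K$ and a knot $D'$ of Alexander polynomial one such that $X_n(K')\cong X_n(J\#D')$.
\end{introgeneral}

For $2\leq|n|\leq4$ this leads to a classification among the knots whose $|n|$-fold branched covers are homology spheres (Corollary~\ref{cor:small}).

We do not answer the question of Kegel and Motegi in full. In the smooth category the summand $D'$ cannot be omitted. Indeed the unknot and $T_{2,7}$ both have Arf invariant zero, but the Heegaard Floer obstruction of Hayden, Mark and Piccirillo \cite[Theorem 1.4]{HMP} shows that no knots in these two smooth classes share a trace (see also \cite{HW}). We do not determine which $D'$ can occur. Nor do we treat arbitrary knots when $|n|\geq2$.

The traces are compared by a familiar device: a $4$-manifold with one $1$-handle and two $2$-handles, either of which cancels the $1$-handle \cite{Akb, Lic, Bra, Pic}. As in \cite{KM}, we also insert a cancelling pair of summands, here $J\#-J$. The new ingredient is a family of surgeries on Hopf links that look quite different after the two cancellations. After one of them the surgeries change $J\#-J\#K$ by a smooth concordance. After the other they leave the summand $J$ alone and can be used to kill the Alexander module of $-J\#K$. Sections~\ref{sec:linking} and~\ref{sec:matrices} contain the tools, Section~\ref{sec:construction} the construction, and Section~\ref{sec:classification} the proofs of the results above.

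\section{Equivariant linking numbers and surgery}\label{sec:linking}

Knots are oriented, $-J$ is the reverse of the mirror image of $J$, and $E(J)$ is the exterior of $J$. Let $\Lambda=\Z[t^{\pm1}]$, let $\doteq$ denote equality up to a unit of $\Lambda$, and let $P^*$ be the conjugate transpose of a matrix $P$. For square $P$ put
$$
H(P)=\begin{pmatrix}0&P\\P^*&0\end{pmatrix},\qquad H=H(I),
$$
where the size of the identity matrix $I$ will be clear from the context.

\subsection{Surgery matrices}

Let $D$ be a knot. We call a framed link in $E(D)$ \textbf{null} if each component has linking number zero with $D$. Its components are understood to be oriented and equipped with lifts to the infinite cyclic cover of $E(D)$. If $x$ and $y$ are $1$-cycles in this cover with disjoint projections, choose a $2$-chain $c$ with $\partial c=p\,x$, where $0\neq p\in\Lambda$, and set
$$
\lk_D(x,y)=\frac1p\sum_{k\in\Z}(c\cdot t^ky)\,t^k\in\Q(t).
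$$
This \textbf{equivariant linking number} \cite{KY} is hermitian and is $\Lambda$-linear in $x$. Modulo $\Lambda$ it is the Blanchfield pairing, so it then depends only on the classes of $x$ and $y$ in the Alexander module. Using the framings for the diagonal entries, a null link $\cH$ has a hermitian linking matrix $\lk_D(\cH)$.

\begin{defn}
Suppose that surgery on a null link $\cS$ in the exterior of the unknot $O$ yields $S^3$ and turns $O$ into $D$. Then $A=\lk_O(\cS)$ is called a \textbf{surgery matrix} for $D$.
\end{defn}

We recall the standard properties of such a matrix (compare \cite[Chapter 7]{Rol}). Its entries lie in $\Lambda$ and $\det A=\pm\Delta_D$. For $|\xi|=1$ the signatures of $A(\xi)$ and $A(1)$ differ by $\pm\sigma_\xi(D)$. Block sums of surgery matrices are surgery matrices for connected sums. Finally, if $\cH$ is a null link disjoint from $\cS$ then
\begin{equation}\label{eq:schur}
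\lk_O(\cS\cup\cH)=\begin{pmatrix}A&V^*\\V&P\end{pmatrix}
\quad\Longrightarrow\quad \lk_D(\cH)=P-VA^{-1}V^*.
\end{equation}
In particular the meridians of $\cS$ form a null link in $E(D)$ with linking matrix $-A^{-1}$. Taking determinants in \eqref{eq:schur} gives the following.

\begin{lem}\label{lem:det}
If surgery on a null link $\cH\subset E(D)$ yields $S^3$ and turns $D$ into $D'$, then $\Delta_{D'}\doteq\Delta_D\cdot\det\lk_D(\cH)$.
\end{lem}

The Arf invariant enters through the next lemma.

\begin{lem}\label{lem:even}
If $\Arf(D)=0$ then $D$ has a surgery matrix $A$ with $A(1)=H$. Any such matrix has the form $A=\psi+\psi^*$ with $\psi$ a matrix over $\Lambda$.
\end{lem}

\begin{proof}
By a theorem of Kauffman \cite{Kau}, a knot of Arf invariant zero is obtained from the unknot by a sequence of band passes. Each is achieved by $0$-framed surgery on a null Hopf link whose components encircle the two bands. By general position these surgeries combine to a surgery on one null link in $E(O)$. The intermediate manifolds are all $S^3$, so the intersection form of the resulting $2$-handlebody is a sum of hyperbolic planes. After handle slides we therefore have $A(1)=H$. Each diagonal entry of $A$ is then a symmetric Laurent polynomial that vanishes at $1$, so its constant term is even. The second assertion follows.
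\end{proof}

\subsection{Hopf links and tubes}

We shall repeatedly use the following Kirby move \cite[Chapter 5]{GS}. A \textit{fusion} of a link is a knot obtained by joining its components with the least possible number of bands.

\begin{lem}\label{lem:cancel}
Let $\alpha\cup\beta$ be a framed link in a $3$-manifold $M$. Suppose that $\beta$ bounds a disk that induces its framing and meets $\alpha$ transversely once. Then surgery on $\alpha\cup\beta$ yields $M$ again. Curves disjoint from the disk are unchanged, and a knot that meets the disk $r$ times is replaced by a fusion of itself with $r$ parallel copies of the framed curve $\alpha$.
\end{lem}

\begin{proof}
Slide the $r$ strands over $\alpha$, along arcs in the disk, to free them from the disk. Then $\beta$ is a $0$-framed meridian of $\alpha$ and the pair may be erased.
\end{proof}

Let $\gamma$ be a component of a null link $\cH\subset E(D)$. A \textbf{tube} on $\gamma$ is an embedded $D^2\times[0,1]$ that meets $\cH$ in finitely many vertical strands, all belonging to $\gamma$ and all with constant framing. Fix a lift of the tube. If the lift of $\gamma$ runs algebraically $w_k$ times through its $t^k$-translate, we call $w=\sum w_kt^k$ the \textbf{weight} of the tube. It is well defined up to a unit.

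To \textbf{reroute} the tube along a framed knot $x$ is to replace its framed core by a band sum of that core with a parallel copy of $x$, carrying the contents of the tube along. Any surface that meets the tube in a product is carried along too.

\begin{lem}\label{lem:reroute}
Let $\cH=\gamma_1\cup\dots\cup\gamma_k$ be a null link with disjoint tubes of weights $w_i$ on the $\gamma_i$. Let $x_1\cup\dots\cup x_r$ be a null link disjoint from $\cH$ and the tubes, and let $N$ be a $k\times r$ matrix over $\Lambda$ whose $i$-th row is divisible by $w_i$. Then the tubes can be rerouted so that the linking matrix of the new link is obtained by sesquilinear expansion from
$$
\lk_D\Big(\gamma_i+\sum_l N_{il}x_l,\ \gamma_j+\sum_l N_{jl}x_l\Big).
$$
The rerouting can be done inside any connected open set that is disjoint from $\cH$, abuts the sides of the tubes, contains the $x_l$, and contains a loop having linking number one with $D$.
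\end{lem}

\begin{proof}
Rerouting the $i$-th tube once along $x_l$ joins each of its strands, by a framed band sum, to its own parallel copy of $x_l$. These bands are parallel and disjoint. Undoing them in the cover splits the lift of the new curve into the old lift together with parallel copies of translates of $x_l$, whose sum is $\pm t^mw_ix_l$. Framed band moves do not change equivariant linking or self-linking numbers. The sign is at our disposal, and so is $m$, since the band may first travel around the given loop. Now reroute once for each monomial in each $N_{il}/w_i$, counted with multiplicity, using disjoint bands.
\end{proof}

Here is a supply of curves with tubes. Let $\Gamma$ and $\alpha$ be disjoint curves. Take two nearby meridional disks of $\Gamma$ and join them by a short straight band in the annulus between their boundaries. This gives a disk $\Delta'$ that meets $\Gamma$ twice, with opposite signs. Its boundary also bounds the rest of the annulus, a disk $\delta'$ that misses $\Gamma$. Extend both disks by the same thin tongue, ending in a small meridional disk of $\alpha$. We call their common boundary $\beta$ a \textbf{hook from $\Gamma$ to $\alpha$}. The two disks induce the same framing on $\beta$. A neighborhood of the short band is a tube on $\beta$, which $\Delta'$ meets in a product. Between its two passages through this tube $\beta$ goes once around $\Gamma$. So if the meridian of $\Gamma$ has linking number $\pm1$ with $D$, the tube has weight $1-t$.

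\begin{lem}\label{lem:ribbon}
If $P$ is a square matrix over $\Lambda$ with $P(1)=I$, then $H(P)$ is a surgery matrix for a ribbon knot.
\end{lem}

\begin{proof}
Let $\alpha_1\cup\dots\cup\alpha_k$ be a $0$-framed unlink split from $O$, and let $\beta_i$ be disjoint hooks from $O$ to $\alpha_i$. With suitable orientations and lifts the linking matrix of $(\alpha,\beta)$ is $H$. Let $x_j$ be a small $0$-framed meridian of $\alpha_j$, away from the hooks, with $\lk_O(x_j,\alpha_j)=1$. The entries of $N=P^*-I$ are divisible by $1-t$. Reroute the tubes on the $\beta_i$ according to $N$, avoiding the disks $\Delta_i'$ and leaving the $\alpha_i$ fixed. By Lemma~\ref{lem:reroute} the linking matrix becomes $H(P)$. By Lemma~\ref{lem:cancel}, applied to the rerouted disks $\Delta_i'$, surgery yields $S^3$ and turns $O$ into a fusion of an unlink.
\end{proof}

\section{Surgery matrices modulo $t^n-1$}\label{sec:matrices}

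Fix $n\neq0$ and let $\fa\subset\Lambda$ be the ideal generated by $(1-t)^2(1-t^n)$. It is invariant under the involution and contains $(t^n-1)^3$. The construction in the next section will allow us to add $Y+Y^*$ to a surgery matrix, for any matrix $Y$ with entries in $\fa$. This explains the following definition.

\begin{defn}
A hermitian matrix $A$ over $\Lambda$ is \textbf{$n$-correctable} if $A+Y+Y^*$ is invertible over $\Lambda$ for some matrix $Y$ with entries in $\fa$.
\end{defn}

\begin{prop}\label{prop:correctable}
Let $D$ be a knot with $\Arf(D)=0$. If $|n|\geq2$, assume also that $\sigma_\xi(D)=0$ whenever $\xi^n=1$, and that $\Delta_D=u\bar u$ in $\Lambda/(t^n-1)$ for a unit $u$. Then there is a ribbon knot $R$ such that $D\#R$ has an $n$-correctable surgery matrix.
\end{prop}

\begin{proof}
Let $A=\psi+\psi^*$ be as in Lemma~\ref{lem:even}. Put $\psi_0=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$, so that $H=\psi_0+\psi_0^*$.

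We first claim that, possibly after adding split Hopf links to the surgery link, there is a matrix $U$ over $\Lambda$, invertible modulo $t^n-1$, such that
\begin{equation}\label{eq:approx}
UAU^*=H+\theta+\theta^*
\end{equation}
with the entries of $\theta$ divisible by $t^n-1$. For $n=\pm1$ take $U=I$ and $\theta=\psi-\psi(1)$.

For $|n|\geq2$ we use two facts about a finite cyclic group $\pi$. The group $SK_1(\Z\pi)$ vanishes \cite{Oli}, and the multisignature is injective on $L_0^s(\Z\pi)$ \cite{Wall6, HT}. Over $\Z\pi=\Lambda/(t^n-1)$ the matrix $\psi$ defines a nonsingular quadratic form of determinant $\pm u\bar u$. Dividing one basis vector by $u$ makes the determinant $\pm1$, so the form represents an element of $L_0^s(\Z\pi)$. Its multisignature consists of the signatures of the matrices $A(\xi)$, which vanish by hypothesis. So the form is stably hyperbolic. Lifting an isometry to $\Lambda$ we obtain, after stabilization,
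$$
U\psi U^*=\psi_0+\chi-\chi^*+\theta
$$
for some $\chi$ and some $\theta$ divisible by $t^n-1$. Symmetrizing gives \eqref{eq:approx}.

Next we improve the approximation, by the usual method for lifting quadratic forms \cite{Wall3}. Suppose that \eqref{eq:approx} holds with the entries of $\theta$ in a power $\fn$ of the ideal $(t^n-1)$, and let $S=I-\theta H$. Then
$$
S(\psi_0+\theta)S^*=\psi_0+\theta-\theta H\psi_0-\psi_0H\theta^*+\theta',
$$
where $\theta'$ has entries in $\fn^2$. Since $H^2=I$, symmetrizing gives $(SU)A(SU)^*=H+\theta'+\theta'^*$. After doing this twice we may assume that the matrix $\theta$ in \eqref{eq:approx} has entries in $\fa$.

It remains to replace $U$ by a matrix that is invertible over $\Lambda$. As $t^n-1$ is nilpotent modulo $\fa$, the matrix $U$ is invertible modulo $\fa$. Also $U(1)$ is invertible over $\Z$. Put $P=U(1)^{-1}U$ and let $P'$ be an inverse of $P$ modulo $\fa$. Let $R$ be the ribbon knot that Lemma~\ref{lem:ribbon} associates to $P$. Then $D\#R$ has the surgery matrix
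$$
A_1=A\oplus H(P)=\psi_1+\psi_1^*,\qquad \psi_1=\psi\oplus\begin{pmatrix}0&P\\0&0\end{pmatrix}.
$$
For $U_1=U\oplus P'\oplus I$ we have
$$
U_1A_1U_1^*=(H+\theta+\theta^*)\oplus H(P'P)=(H\oplus H)+\theta_1+\theta_1^*,
$$
where $\theta_1$ has entries in $\fa$. By Whitehead's lemma $P\oplus P'$ is congruent modulo $\fa$ to a product of elementary matrices. Hence $U_1$ is congruent modulo $\fa$ to a matrix $U_2$ that is invertible over $\Lambda$. Then $U_2\psi_1U_2^*\equiv U_1\psi_1U_1^*$ modulo $\fa$, so
$$
U_2A_1U_2^*=(H\oplus H)+\theta_2+\theta_2^*
$$
where $\theta_2$ has entries in $\fa$. Thus $A_1$ is $n$-correctable, with $Y=-U_2^{-1}\theta_2(U_2^*)^{-1}$.
\end{proof}

\section{Construction of a common trace}\label{sec:construction}

This section is devoted to the proof of the following theorem. For a pattern $Q$ in the solid torus, $Q(C)$ denotes the satellite with companion $C$.

\begin{thm}\label{thm:construction}
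Suppose that $D=-J\#K$ has an $n$-correctable surgery matrix. Then there are a knot $D'$ of Alexander polynomial one and a pattern $Q$ such that $Q(J)$ is smoothly concordant to $K$ and
$$
X_n(Q(C))\cong X_n(C\#D')\quad\text{for every knot }C.
$$
\end{thm}

Fix a surgery matrix $A$ for $D$, of size $k$, and a matrix $Y$ with entries in $\fa$ such that $A+Y+Y^*$ is invertible.

\subsection{The initial link}

In $S^1\times S^2$ let $V_B$ and $V_G$ be the products of $S^1$ with small disks about the two poles. Orient their cores in opposite directions. Let $B$ be the core of $V_B$ with the local knots $C$ and $-J$ tied in it, and let $G$ be the core of $V_G$ with the local knot $K$ tied in it. The three local knots lie in small disjoint balls. Give $B$ the framing $0$ and $G$ the framing $n$, relative to the product framings of the cores and the zero framings of the local knots. In a Kirby diagram $B$ and $G$ are two unlinked meridians of a dotted circle, with local knots in them. Let $E$ be the exterior of $B\cup G$.

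Let $S_B$ be the result of surgery on $G$, regarded as the manifold containing $B$. Likewise let $S_G$ be the result of surgery on $B$. Both are copies of $S^3$. Sliding all strands off the $1$-handle over $G$, or over $B$, shows the following.
\begin{enumerate}
\item[(B)] In $S_B$ the curve $B$ is the knot $C\#-J\#K$ with framing $n$. A curve $S^1\times\{q\}$ outside $V_B\cup V_G$ has linking number $\pm n$ with it. A meridian of $V_B$, or of $G$, has linking number $\pm1$ with it.
\item[(G)] In $S_G$ the curve $G$ is the knot $C\#-J\#K$ with framing $n$. The solid torus $V^+$ complementary to $V_B$ is a tubular neighborhood of $C\#-J$, and the curves $S^1\times\{q\}$ are its preferred longitudes.
\end{enumerate}

The three balls contribute copies of $E(C)$, $E(-J)$ and $E(K)$ to $E$. The rest of $E$ is the product of a planar surface with a circle, the circle being the common meridian. Each of the two surgery slopes meets this circle once. So in $S_B$, and also in $S_G$, these three submanifolds are the exteriors of the three summands.

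Nothing that follows will touch the ball containing $C$. For the moment we take $C$ to be the unknot, so that $B\subset S_B$ is the knot $D$ and $E\subset E(D)$. All equivariant linking numbers and weights refer to this inclusion.

Choose circles of latitude $c_1,\dots,c_k$ between the two polar disks, numbered so that $c_1$ is nearest to $B$, and let $T_i=S^1\times c_i$. On $T_i$ consider the curves
$$
a_i=\{s_i\}\times c_i,\qquad y_i=S^1\times\{q_i\},
$$
where the points $s_i$ are distinct and the spheres $\{s_i\}\times S^2$ miss the three balls. Let $F_i$ be a thin regular neighborhood of $a_i\cup y_i$ in $T_i$. This is a punctured torus. Its boundary $\alpha_i$, framed by $F_i$, also bounds the complementary disk $\delta_i\subset T_i$. The curve $a_i$ bounds a disk $d_i\subset\{s_i\}\times S^2$ that meets $B$ once and misses $G$. Note that
\begin{equation}\label{eq:triangular}
d_i\cap F_i=a_i,\qquad d_i\cap F_j=\varnothing\quad\text{for }j>i.
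\end{equation}

We next make a tube on $\alpha_i$. By a small ambient isotopy, push the band of $F_i$ that follows $y_i$ towards $G$, except near the point where it crosses $a_i$. We keep the names of the surfaces, and call the core of the displaced band $b_i$. Now $b_i$ consists of a curve parallel to $y_i$ with a short finger whose tip touches $a_i$. Let $e_i$ be the disk spanning this finger, so that pushing $b_i$ across $e_i$ retracts the finger. A neighborhood of the middle of the finger is a tube containing four strands of $\alpha_i$, and both $F_i$ and $e_i$ meet it in products.

The curve $\alpha_i$ is a commutator of $a_i$ and $b_i$. By (B), its lift therefore runs over the lift of $b_i$ with coefficient $1-t$, up to a unit. The lift of $b_i$ in turn passes through the tube once in each direction, at levels that differ by $\pm n$. Hence
\begin{equation}\label{eq:weight}
\text{the tube on $\alpha_i$ has weight }(1-t)(1-t^n).
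\end{equation}

Finally let $\beta_i$ be disjoint hooks from $G$ to $\alpha_i$, with disks $\Delta_i'$ and $\delta_i'$. We choose them away from the three balls and from the tubes just made. Their tongues cross the tori $T_j$ inside the disks $\delta_j$ and avoid all the $F_j$, $d_j$ and $e_j$, except that the tip of the $i$-th tongue clasps the boundary of $F_i$. The tubes on the $\beta_i$ have weight $1-t$.

The curves $\alpha_i$ bound the disjoint disks $\delta_i$ in $E$. The curves $\beta_i$ bound the disjoint disks $\delta_i'$ in $E$, and $\delta_i'$ meets $\alpha_1\cup\dots\cup\alpha_k$ in a single point, which lies on $\alpha_i$. So $(\alpha,\beta)$ is a null link and, with suitable orientations and lifts, its linking matrix is $H$.

\subsection{Killing the Alexander polynomial}

\begin{lem}\label{lem:x}
There are a null link $x\subset E$, contained in the two balls that carry $-J$ and $K$, and a matrix $M$ over $\Lambda$ such that $M\lk_D(x)M^*=-A^{-1}$.
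\end{lem}

\begin{proof}
The Alexander module of $D$ is the sum of those of its two summands, so it is generated by the components of a null link lying in these two balls. Let $\cL_0$ be the linking matrix of this link. By \eqref{eq:schur} some null link in $E(D)$ has linking matrix $-A^{-1}$. Express the classes of its components in terms of our generators, by a matrix $M_0$. Since linking numbers reduce modulo $\Lambda$ to the Blanchfield pairing, $-A^{-1}-M_0\cL_0M_0^*$ is a hermitian matrix over $\Lambda$. We may write it as $Z+Z^*+\epsilon$, where $\epsilon$ is diagonal with entries $0$ and $1$. Adjoin $k$ small $0$-framed Hopf links and $k$ small $(+1)$-framed unknots, split from everything else. The linking matrix becomes $\cL_0\oplus H\oplus I$, and $M=(M_0\ \ I\ \ Z\ \ \epsilon)$ is as required.
\end{proof}

The link $x$ misses the disks $\delta_i$ and $\delta_i'$, so its equivariant linking numbers with all the $\alpha_i$ and $\beta_i$ vanish. Put
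$$
V=-\frac{Y}{1-t^{-1}},\qquad W=(1-t)I,\qquad N=\begin{pmatrix}V\\W\end{pmatrix}.
$$
By \eqref{eq:weight} and the definition of $\fa$, each row of $NM$ is divisible by the weight of the corresponding tube.

Remove from $E$ the tubes, the ball reserved for $C$, and all the surfaces $F_i$, $d_i$, $e_i$ and $\Delta_i'$. What remains is connected, since from any point one can travel towards $V_G$ through the disks $\delta_j$. It contains $x$ and a meridian of $B$. We apply Lemma~\ref{lem:reroute} in this set, with the matrix $NM$.

From now on $\alpha_i$, $\beta_i$, $b_i$, $F_i$, $e_i$ and $\Delta_i'$ denote the \textit{rerouted} curves and surfaces, and $\cH$ denotes the framed link $(\alpha,\beta)$. The disks $\delta_i$ and $\delta_i'$ are discarded. We have
\begin{equation}\label{eq:final}
\lk_D(\cH)=H-NA^{-1}N^*.
\end{equation}
Because the rerouting avoided the surfaces listed above, the following properties hold.
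\begin{enumerate}
\item[(P1)] The $\beta_i$ bound the disjoint disks $\Delta_i'$, which induce their framings. The disk $\Delta_i'$ misses $B$, meets $G$ twice, meets $\alpha_i$ once and misses the other $\alpha_j$.
\item[(P2)] Compressing $F_i$ along $d_i$ gives an embedded disk bounded by $\alpha_i$ and inducing its framing. This disk misses $G$, meets $\beta_i$ once, misses the other $\beta_j$, and by \eqref{eq:triangular} misses $\alpha_j$ for $j>i$.
\item[(P3)] The $F_i$ are disjoint punctured tori in $E$. The link $b_1\cup\dots\cup b_k$, framed by these surfaces, is isotopic in $E$ to $y_1\cup\dots\cup y_k$ with the product framing.
\end{enumerate}
For the last assertion retract the fingers across the disjoint disks $e_i$; the result does not depend on how the tubes were rerouted. Every component of $\cH$ is null-homologous in $E$, since it was so initially and passes algebraically zero times through its tube.

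By (P2) and Lemma~\ref{lem:cancel}, the pairs $(\alpha_i,\beta_i)$ can be erased in the order $i=1,\dots,k$ without changing $G$. By (P1) they can instead be erased without changing $B$. So if $\Sigma$ denotes the result of surgery on $\cH\subset S^1\times S^2$, then there are two diffeomorphisms
\begin{equation}\label{eq:two}
(\Sigma,G)\cong(S^1\times S^2,G),\qquad(\Sigma,B)\cong(S^1\times S^2,B).
\end{equation}
In particular surgery on $\cH\cup G$ yields $S^3$. Let $D'$ be the image of $B$ in this sphere.

\begin{lem}\label{lem:poly}
$\Delta_{D'}=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:det} and \eqref{eq:final}, taking Schur complements in two ways,
$$
\Delta_{D'}\doteq\det A\cdot\det(H-NA^{-1}N^*)=\det\begin{pmatrix}A&N^*\\N&H\end{pmatrix}\doteq\det(A-N^*HN).
$$
Now $N^*HN=W^*V+V^*W=-Y-Y^*$, and $A+Y+Y^*$ is invertible.
\end{proof}

\subsection{The trace}

Now let $C$ be arbitrary. Properties (P1)--(P3) and \eqref{eq:two} are unaffected. After surgery on $\cH\cup G$ the curve $B$ becomes $C\#D'$. Surgery on $\cH\cup B$ also yields $S^3$; let $K_C$ be the image of $G$ there. By (P1) and Lemma~\ref{lem:cancel},
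\begin{equation}\label{eq:fusion}
K_C\subset S_G\text{ is a fusion of $G$ with two parallel copies of each $\alpha_i$.}
\end{equation}
This fusion lies outside the copy of $E(C)$ in $S_G$, whose complement is a tubular neighborhood of $C$. Its position in that solid torus does not depend on $C$. Thus $K_C=Q(C)$ for a fixed pattern $Q$.

\begin{lem}\label{lem:trace}
$X_n(Q(C))\cong X_n(C\#D')$.
\end{lem}

\begin{proof}
Identify $\Sigma$ with the oriented boundary of $S^1\times B^3$, and let $X$ be obtained by attaching $2$-handles along $B$ and $G$. By \eqref{eq:two}, each of these curves meets some non-separating sphere in $\Sigma$ exactly once. All non-separating spheres in $S^1\times S^2$ are isotopic, so either $2$-handle cancels the $1$-handle. Cancelling with $B$ exhibits $X$ as a trace of $K_C$, and cancelling with $G$ exhibits it as a trace of $C\#D'$. The components of $\cH$ are null-homologous in $E$, so surgery on them does not alter the framings in (B) and (G). Both framings are therefore $n$.
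\end{proof}

\subsection{The concordance}

The next lemma, together with Lemmas~\ref{lem:poly} and~\ref{lem:trace}, completes the proof of Theorem~\ref{thm:construction}.

\begin{lem}\label{lem:concordance}
$Q(J)$ is smoothly concordant to $K$.
\end{lem}

\begin{proof}
Take $C=J$ and work in $S_G$. By (G), the solid torus $V^+$ is a zero-framed tubular neighborhood of the slice knot $J\#-J$. A tubular neighborhood of a smooth concordance from this knot to the unknot is an embedding of $V^+\times[0,1]$ in $S^3\times[0,1]$. At the far end $V^+$ is unknotted and still zero-framed. Consider the product of $G\cup y_1\cup\dots\cup y_k\subset V^+$ with $[0,1]$. At the far end $G$ has become $K$, and the $y_i$ form a $0$-framed unlink split from it. Cap them off with disks.

By (P3) we conclude that there is a concordance $\mathcal A$ from $G$ to $K$ in whose complement the curves $b_i$ bound disjoint smooth disks, and that the framings of the $b_i$ given by the $F_i$ extend over these disks. Cut each $F_i$ along $b_i$, glue in two parallel copies of the disk bounded by $b_i$, and push the interior off the boundary. This gives disjoint smooth disks bounded by the $\alpha_i$ in the complement of $\mathcal A$. The framing of $\alpha_i$ is given by the Seifert surface $F_i$, so it extends over its disk. Hence the $2k$ parallel copies in \eqref{eq:fusion} also bound disjoint disks in the complement of $\mathcal A$.

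Undoing the fusion gives a connected planar cobordism from $K_J$ to the union of $G$ and these $2k$ curves. Adding the $2k$ disks and $\mathcal A$ gives a smooth annulus from $K_J=Q(J)$ to $K$.
\end{proof}

\section{Concordance classes with a common trace}\label{sec:classification}

\begin{thm}\label{thm:general}
Let $n\neq0$ and suppose that
\begin{enumerate}
\item[(a)] $\Arf(K)=\Arf(J)$;
\item[(b)] $\sigma_\xi(K)=\sigma_\xi(J)$ whenever $\xi^n=1$;
\item[(c)] $\Delta_K\Delta_J=u\bar u$ in $\Lambda/(t^n-1)$ for some unit $u$ of that ring.
\end{enumerate}
Then there are a knot $K'$ smoothly concordant to $K$ and a knot $D'$ of Alexander polynomial one such that $X_n(K')\cong X_n(J\#D')$. Moreover $K'=Q(J)$ for a pattern $Q$ that satisfies $X_n(Q(C))\cong X_n(C\#D')$ for every knot $C$.
\end{thm}

\begin{proof}
The knot $-J\#K$ satisfies the hypotheses of Proposition~\ref{prop:correctable}. So $-J\#K\#R$ has an $n$-correctable surgery matrix for some ribbon knot $R$. Apply Theorem~\ref{thm:construction} with $K\#R$, which is smoothly concordant to $K$, in place of $K$.
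\end{proof}

\subsection{Framing $\pm1$}

When $n=\pm1$, conditions (b) and (c) hold for all knots. We will also use Freedman's theorem that knots of Alexander polynomial one are topologically slice \cite[Theorem 11.7B]{FQ}.

\begin{thm}\label{thm:main}
Let $n=\pm1$. For knots $K$ and $J$ the following are equivalent.
\begin{enumerate}
\item $\Arf(K)=\Arf(J)$.
\item There are a knot $K'$ smoothly concordant to $K$ and a knot $D'$ of Alexander polynomial one such that $X_n(K')\cong X_n(J\# D')$.
\item $K$ and $J$ are topologically concordant to knots with diffeomorphic $n$-traces.
\item $K$ and $J$ are topologically concordant to knots with diffeomorphic $n$-surgeries.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:general} shows that (1) implies (2), and Freedman's theorem shows that (2) implies (3). Passing to boundaries, (3) implies (4). Finally, the Casson invariant of $\pm1$-surgery on a knot $L$ is $\pm\frac12\Delta_L''(1)$, whose reduction modulo $2$ is $\Arf(L)$. The Arf invariant is an invariant of topological concordance, so (4) implies (1).
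\end{proof}

\begin{cor}\label{cor:family}
Let $n=\pm1$ and let $K_1,\dots,K_m$ be knots with the same Arf invariant. Then there are knots $K_i'$ topologically concordant to $K_i$ such that $X_n(K_1')\cong\dots\cong X_n(K_m')$.
\end{cor}

\begin{proof}
Put $J=K_1$ and apply Theorem~\ref{thm:general} to each pair $(K_i,J)$, obtaining $Q_i$ and $D_i'$. Let $C_i$ be the connected sum of $J$ with all the $D_j'$ for $j\neq i$, and let $K_i'=Q_i(C_i)$. Then
$$
X_n(K_i')\cong X_n(C_i\#D_i')=X_n(J\#D_1'\#\cdots\#D_m'),
$$
which is independent of $i$. The knot $C_i$ is topologically concordant to $J$, and satellite operations preserve topological concordance. So $K_i'$ is topologically concordant to $Q_i(J)$, and hence to $K_i$.
\end{proof}

\begin{cor}\label{cor:shake}
Let $n=\pm1$. If $\Arf(J)=0$, then $J\#D'$ is smoothly $n$-shake slice for some knot $D'$ of Alexander polynomial one.
\end{cor}

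\begin{proof}
Apply Theorem~\ref{thm:main} with $K$ the unknot. Then $K'$ is smoothly slice. A slice disk and the core of the $2$-handle form a smooth sphere that generates the second homology of $X_n(K')\cong X_n(J\#D')$.
\end{proof}

\subsection{Other small framings}

\begin{cor}\label{cor:small}
Let $2\leq|n|\leq4$, and suppose that the $|n|$-fold cyclic branched covers of $K$ and $J$ are integral homology spheres. Then $K$ and $J$ are topologically concordant to knots with orientation-preservingly diffeomorphic $n$-traces if and only if $\Arf(K)=\Arf(J)$ and $\sigma_\xi(K)=\sigma_\xi(J)$ whenever $\xi^n=1$.
\end{cor}

\begin{proof}
The oriented $n$-surgery on a knot $L$ determines $\Delta_L''(1)$, by the surgery formula for the Casson--Walker invariant \cite{Wal}. Together with the homology class of the meridian, it also determines $\sigma_\xi(L)$ for $\xi^n=1$ \cite[Lemma 3.1]{CG}. For our values of $n$ the generator of the first homology is unique up to sign, and $\sigma_\xi=\sigma_{\bar\xi}$. Each $\xi\neq1$ has prime power order, so $\sigma_\xi$ is an invariant of topological concordance. Thus the conditions are necessary.

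Conversely, suppose that they hold and put $D=-J\#K$. The hypothesis on the branched covers says that $\Delta_D=\Delta_K\Delta_J$ is a unit of $\Lambda/(t^n-1)$. For $|n|\leq4$ every such unit has the form $\pm t^j$ \cite{Hig}. Since $\sigma_\xi(D)=0$, we have $\Delta_D(\xi)>0$ for every $n$-th root of unity $\xi$, which forces this unit to be $1$. So (c) holds, and the result follows from Theorem~\ref{thm:general} and Freedman's theorem.
\end{proof}

\end{document}
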